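\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\Proof{\noindent{\bf Proof}\quad}
\def\qed{\hfill$\square$\medskip}
\def\si{\sigma}\def\la{\lambda}\def\al{\alpha}\def\ep{\epsilon}
\def\ga{\gamma}\def\ka{\kappa}\def\om{\omega}\def\Om{\Omega}
\def\vt{\vartheta}\def\ff{\infty}
\def\e{{\bf e}}\def\RR{{\cal R}}\def\VV{{\cal V}}\def\KK{{\cal K}}
\def\CC{{\cal C}}\def\LL{{\cal L}}\def\cA{{\cal A}}\def\NN{{\cal N}}
\def\Re{\mathop{\rm Re}}\def\Im{\mathop{\rm Im}}

\title{A central limit theorem for functions of the increments of local times of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

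\begin{document}
\maketitle

\begin{abstract}
Let $L^x_t$ be the local time of a L\'evy process, not necessarily symmetric, whose exponent is regularly varying at infinity with index $1<\beta\le2$. For every locally square integrable $f$ of at most exponential growth, with $f(0)=0$,
\[
\frac1{\sqrt h}\bigg\{\int f\Big(\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big)dx-\sum_{j=0}^N\frac{(-\ka(h))^j}{j!}\,\RR_j(f,t)\bigg\}
\]
converges stably to a mixed normal variable as $h\downarrow0$. Here $\si$ and $\ka$ are explicit, $N=\lfloor 1/(2\beta-2)\rfloor$, and the $\RR_j(f,t)$ are renormalized functionals of the local time, analogous to Wick powers, that are constructed as almost sure limits. This gives the central limit theorem for the $L^p$ modulus of continuity of local times for all $p>0$. Apart from Brownian motion, it was known only for $p=2$ and symmetric processes.
\end{abstract}

\section{Introduction}

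Let $X=\{X_t,t\in R_+\}$, $X_0=0$, be a real valued L\'evy process with $Ee^{i\la X_t}=e^{-t\psi(\la)}$, and set $\Psi=\Re\psi$. Our hypotheses are that
\begin{gather}
\mbox{$\Psi$ is regularly varying at infinity with index $1<\beta\le2$;}\label{H1}\\
\mbox{$\Im\psi(\la)/\Psi(\la)$ has a finite limit as $\la\to+\ff$.}\label{H2}
\end{gather}
They hold for all stable processes of index greater than one, and for every L\'evy process with a Gaussian component. They imply that $X$ has a jointly continuous occupation density $\{L^x_t\}$, its local time, and continuous $\al$-potential densities
\[
u^\al(x)=\frac1{2\pi}\int\frac{e^{-i\la x}}{\al+\psi(\la)}\,d\la ;
\]
see \cite[Chapters II and V]{Bertoin}. Set
\begin{equation}\label{sika}
d_\pm(h)=u^1(0)-u^1(\pm h),\quad \si^2(h)=d_+(h)+d_-(h),\quad \ka(h)=\frac{d_+(h)d_-(h)}{\si^2(h)}.
\end{equation}
When $X$ is symmetric, $\ka=\si^2/4$. Throughout, $\eta=N(0,1)$.

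For a large class of symmetric processes Marcus and Rosen \cite{lp} show that
\begin{equation}\label{lln}
\lim_{h\downarrow0}\int\Big|\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big|^pdx=2^{p/2}E|\eta|^p\int(L^x_t)^{p/2}dx\qquad\mbox{a.s.},\quad p\ge1.
\end{equation}
They derive this, by an isomorphism theorem, from a strong law for Gaussian processes. The fluctuations in that Gaussian strong law are the subject of \cite{clt,ae,as}. These papers give a central limit theorem for functions of Gaussian increments, an expansion in Wick powers for smoother processes, and the almost sure convergence of the Wick powers.

Much less is known about the fluctuations in (\ref{lln}) itself. As is pointed out in \cite{CLMR}, the isomorphism argument does not carry the central limit theorem back to local times. For Brownian motion the case $p=2$ is due to Chen, Li, Marcus and Rosen \cite{CLMR}, third powers to Rosen \cite{R3} and Hu and Nualart \cite{HN}, and integer powers to Campese \cite{C}. Campese, Lengert and Podolskij \cite{CLP} treat all $f\in C^1$ for which $f$ and $f'$ have polynomial growth. The last two papers depend on the fact that Brownian local time is a semimartingale in $x$. For processes with jumps the only result we know is that of Marcus and Rosen \cite{L2}, in which $p=2$, $X$ is symmetric, and there are conditions on $\psi'$ and $\psi''$.

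We obtain the central limit theorem for every process satisfying (\ref{H1}) and (\ref{H2}) and every real Borel function $f$ such that
\begin{equation}\label{Hf}
f(0)=0\quad\mbox{and}\quad\|f\|^2:=\int f^2(y)e^{-2c|y|}\,dy<\ff\quad\mbox{for some }c>0.
\end{equation}
The centering suggested by (\ref{lln}) is $\int F(L^x_t)\,dx$, where
\[
F(\ell)=Ef(\sqrt{2\ell}\,\eta).
\]
When $\beta\le3/2$ this is in general wrong. One needs
\begin{equation}\label{N}
N=\Big\lfloor\frac1{2(\beta-1)}\Big\rfloor
\end{equation}
further terms, and they have to be renormalized.

For a function $g$ on $R_+$ with $g(0)=0$ let
\begin{equation}\label{smooth}
g_\ep(\ell)=e^{-\ell/\ep}\sum_{n=1}^\ff\frac{(\ell/\ep)^n}{n!}\int_0^\ff g(y)\frac{y^{n-1}e^{-y/\ep}}{\ep^n(n-1)!}\,dy,
\qquad g^{(j)}_\ep=\frac{\partial^jg_\ep}{\partial\ep^j}.
\end{equation}
This is the semigroup of Feller's branching diffusion, which has generator $\ell\,d^2/d\ell^2$. Wick powers are obtained by running the heat semigroup backwards. Our centering is obtained by running the semigroup (\ref{smooth}) backwards, for time $\ka(h)$, to order $N$. The derivatives of $F$ are usually singular at zero, and so the first task is to show that the coefficients exist.

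\begin{theorem}\label{T1}
Assume (\ref{H1}), (\ref{H2}) and (\ref{Hf}). For each $t>0$ and $0\le j\le N$,
\begin{equation}\label{Rdef}
\RR_j(f,t):=\lim_{\ep\downarrow0}\int F^{(j)}_\ep(L^x_t)\,dx
\end{equation}
exists and is finite almost surely. Furthermore $\RR_0(f,t)=\int F(L^x_t)\,dx$.
\end{theorem}

Let $H_k$ be the orthonormal Hermite polynomials and set
\begin{gather}
r(y)=\tfrac12\big(|y+1|^{\beta-1}+|y-1|^{\beta-1}-2|y|^{\beta-1}\big),\nonumber\\
V(\ell)=\sum_{k=2}^\ff\big(Ef(\sqrt{2\ell}\,\eta)H_k(\eta)\big)^2\int r^k(y)\,dy.\label{V}
\end{gather}
The following is our main result.

\begin{theorem}\label{T2}
Assume (\ref{H1}), (\ref{H2}) and (\ref{Hf}). For each $t>0$, as $h\downarrow0$,
\begin{multline}\label{main}
\frac1{\sqrt h}\bigg\{\int f\Big(\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big)dx-\sum_{j=0}^N\frac{(-\ka(h))^j}{j!}\,\RR_j(f,t)\bigg\}\\
\Longrightarrow\Big(\int V(L^x_t)\,dx\Big)^{1/2}\eta,
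\end{multline}
where $\eta$ is independent of $X$. The convergence is stable, that is, it holds jointly with any random variable determined by $X$.
\end{theorem}

For powers the centering is explicit. For real $s$ let
\[
\phi_{s,\ep}(\ell)=\sum_{k=0}^\ff\binom{s-1}k\frac{\ep^{s-1-k}\ell^{k+1}}{(k+1)!},
\]
and define
\begin{equation}\label{I}
I_t(s)=\begin{cases}\displaystyle\frac1{\Gamma(s+1)}\int_{\{L^x_t>0\}}(L^x_t)^s\,dx&s>-1,\\[3mm]
\displaystyle\lim_{\ep\downarrow0}\int\phi_{s,\ep}(L^x_t)\,dx&-N\le s\le-1.\end{cases}
\end{equation}

\begin{corollary}\label{C1}
Assume (\ref{H1}) and (\ref{H2}). The limit in (\ref{I}) exists almost surely, and for all $p>0$ and $t>0$
\begin{multline*}
\frac1{\sqrt h}\bigg\{\int\Big|\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big|^pdx-\Gamma(p+1)\sum_{j=0}^N\binom{p/2-1}j(-\ka(h))^jI_t\big(\tfrac p2-j\big)\bigg\}\\
\Longrightarrow\Big(c_{p,\beta}\int(L^x_t)^p\,dx\Big)^{1/2}\eta
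\end{multline*}
stably, where $c_{p,\beta}=2^p\sum_{k\ge2}(E|\eta|^pH_k(\eta))^2\int r^k(y)\,dy>0$.
\end{corollary}

\begin{example}\label{ex}{\rm
Let $\psi(\la)=|\la|^\beta(1-i\varsigma\,{\rm sgn}(\la)\tan\frac{\pi\beta}2)$, with $1<\beta<2$ and $|\varsigma|\le1$. By Remark \ref{rem} we may take
\[
\si^2(h)=\frac{h^{\beta-1}}{\Gamma(\beta)|\cos\frac{\pi\beta}2|\,(1+\varsigma^2\tan^2\frac{\pi\beta}2)},\qquad\ka(h)=\frac{1-\varsigma^2}4\,\si^2(h).
\]
For $p=2$ the centering is $2t$, and when $\varsigma=0$ we recover the theorem of \cite{L2} for symmetric stable processes. For $p=4$ the centering is $12\int(L^x_t)^2dx-24\ka(h)t$. The second term cannot be dropped when $\beta\le3/2$ and $|\varsigma|<1$. For $p=1$ the centering begins
\[
\frac2{\sqrt\pi}\int(L^x_t)^{1/2}dx+\frac{\ka(h)}{2\sqrt\pi}\int_{\{L^x_t>0\}}(L^x_t)^{-1/2}dx+\frac38\ka^2(h)I_t(-3/2)+\cdots,
\]
so renormalized negative powers enter when $\beta\le5/4$. If $X$ jumps in only one direction, all the corrections vanish.}
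\end{example}

The proof uses neither Gaussian isomorphisms nor stochastic calculus. At an exponential time, Kac's formula expresses the joint transform of finitely many local times by the inverse of a matrix. The main observation is that the rest of this matrix can hardly distinguish $\cos(\theta(L^{x+h}-L^x)/\si)$ from $\exp(-L^x/w)$ when $w=\theta^{-2}-\ka$. In Section \ref{sec3} we make this precise by inserting complex parameters in the matrix and using Cauchy's estimates. With the bounds of Section \ref{sec2}, this gives an $L^2$ estimate for all $f$ in Section \ref{sec4}, and all moments for a dense set of $f$ in Section \ref{sec5}. In Section \ref{sec6} we pass to a fixed time by an absolute continuity argument and prove the results stated above.

\section{Estimates for potential densities}\label{sec2}

Let $c$ be as in (\ref{Hf}). Since $u^\al(0)\to0$ as $\al\to\ff$, we can fix $\al\ge1$ so that
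\begin{equation}\label{alpha}
u_0:=u^\al(0)\le\frac1{200c^2}.
\end{equation}
We write $u=u^\al$ and $\si=\si(h)$, and always take $h$ small. Constants $C$ do not depend on $h$. Set $\si^2_\al(x)=2u_0-u(x)-u(-x)$, which is positive for $x\ne0$, and
\begin{gather*}
\vt=\frac{\si_\al^2(h)}{\si^2}-1,\qquad q_\pm=\frac{u_0-u(\pm h)}{\si^2_\al(h)},\qquad q=q_+q_-,\\
\tau(x)=\frac{u(x+h)-u(x)}\si,\qquad\rho(x)=\frac{2u(x)-u(x+h)-u(x-h)}{\si^2}.
\end{gather*}
Thus $q_\pm\ge0$ and $q_++q_-=1$. We use Potter's bounds \cite[Theorem 1.5.6]{BGT}: for $\ga>0$ and all large $\la\le\la'$, the ratio $\Psi(\la')/\Psi(\la)$ lies between $\frac12(\la'/\la)^{\beta-\ga}$ and $2(\la'/\la)^{\beta+\ga}$. The same holds for functions that are regularly varying at zero.

\begin{lemma}\label{L21}
(a) $h\Psi(1/h)\si^2_\al(h)$ has a finite positive limit, and
\begin{equation}\label{close}
\vt=O(h),\qquad\ka(h)=q\si^2+O(h).
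\end{equation}
(b) $|\tau|\le C\si$ and $\int\tau^2dx=O(h)$.

\noindent(c) $\rho(hy)$ converges, uniformly in $y$ and in $L^2(dy)$, to a continuous function $\rho_0(y)$ that vanishes at infinity, and $\rho_0(y)+\rho_0(-y)=2r(y)$.

\noindent(d) If $\beta\le3/2$, then $\int|\tau/\si|^mdx=O(h)$ for each $m>2$, and $\int|\rho|\,dx=O(h)$.
\end{lemma}

\Proof Let $1<\beta'<\beta$. For all $\la\ne0$,
\begin{equation}\label{dom}
(1-\cos\la)\,\frac{\Psi(1/h)}{\Psi(\la/h)}\le C\min(1,|\la|^{-\beta'}).
\end{equation}
For $|\la|\ge1$ this is Potter's bound. For $|\la|<1$ use $\Psi(n\xi)\le n^2\Psi(\xi)$ with $\xi=\la/h$ and $n=\lceil1/|\la|\rceil$. Now
\[
h\Psi(1/h)\si^2\rho(hy)=\frac1\pi\int e^{-i\la y}\,\frac{(1-\cos\la)\Psi(1/h)}{\al+\psi(\la/h)}\,d\la .
\]
By (\ref{H1}), (\ref{H2}) and (\ref{dom}) the fraction converges in $L^1\cap L^2$ to a function that does not depend on $\al$ and has positive real part a.e. Taking $y=0$ gives the first statement in (a), also for $\al=1$. In particular $\si_\al^2$ is regularly varying at zero with index $\beta-1$. Part (c) follows, since
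\[
\si^2(\rho(x)+\rho(-x))=\si_\al^2(x+h)+\si_\al^2(x-h)-2\si_\al^2(x).
\]

Both $|\si^2_\al(h)-\si^2|$ and $\si^2\int\tau^2dx$ are at most
\[
C\int\frac{1-\cos\la h}{\Psi(\la)(1+\Psi(\la))}\,d\la\le\frac C{\Psi(1/h)}\le Ch\si^2 .
\]
Also $|u_0-u(\pm h)-d_\pm(h)|\le Ch\int|\la|(1+\Psi(\la))^{-2}d\la=O(h)$, and $xy/(x+y)$ is Lipschitz on the positive quadrant. This gives (\ref{close}). Since $u(x)/u_0$ is the Laplace transform of the hitting time of $x$, the strong Markov property gives $u(x+y)\ge u(x)u(y)/u_0$. Hence $|u(x+h)-u(x)|\le\si_\al^2(h)$, and we have (b).

Let $\beta\le3/2$. By Potter's bounds the Fourier transform of $y\mapsto\tau(hy)/\si$ is at most $C_\ga\min(|\la|^{-1/2-\ga},|\la|^{-\beta'})$ for every small $\ga>0$. The first statement in (d) follows from the Hausdorff--Young inequality.

For the second we separate the small and large jumps, as in \cite{SSW}. Let $p_s$ be the density of $X_s$. Take $b$ small and $s=1/\Psi(1/b)$. The real part of the exponent of $X_s/b$ is bounded on $[-1,1]$, uniformly in $b$, and is at least $|\la|/2$ elsewhere. Hence its Gaussian variance, and the integral of $\min(1,y^2)$ against its L\'evy measure, are bounded. Removing the jumps larger than one and centering, we get an independent summand of $X_s/b$ whose characteristic function satisfies $|\varphi(\la)|\le Ce^{-|\la|/2}$ and $|\varphi'(\la)|\le C|\la\varphi(\la)|$. By Plancherel's theorem its density $g$ has $\|g''\|_1\le C\|(1+|y|)g''\|_2\le C$. Since convolution with a probability measure does not increase $L^1$ norms,
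\[
\|p_s''\|_1\le Cb^{-2}\qquad\mbox{for all }s\ge1/\Psi(1/b).
\]
Use this with $b=2^kh$ and $s_k=1/\Psi(1/b)$, for as long as $b$ is below a small fixed number. Since $2^\beta<3$ we have $s_k\le s_{k+1}\le3s_k$. Therefore
\[
\si^2\!\int|\rho|\,dx\le\int_0^\ff e^{-\al s}\min(4,h^2\|p_s''\|_1)\,ds\le4s_0+C\sum_k4^{-k}s_{k+1}+Ch^2\le Cs_0,
\]
and $s_0\le Ch\si^2$.\qed

\begin{remark}\label{rem}{\rm
The definitions (\ref{sika}) are used below only through (\ref{close}). We may therefore multiply $\si^2(h)$ by $1+O(h)$ and add $O(h)$ to $\ka(h)$ in all our results. When $X$ is symmetric or strictly stable, the estimates that give (\ref{close}) show that we may use $d_\pm(h)=\frac1{2\pi}\int\Re\big((1-e^{\mp i\la h})/\psi(\la)\big)d\la$. This gives the normalization of \cite{lp} and that of Example \ref{ex}.}
\end{remark}

All our errors are measured by one even function $\Om$. Set
\begin{gather*}
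\bar\rho(x)=|\rho(x)|+|\rho(-x)|,\qquad\bar\tau(x)=\sum_\pm\big(|\tau(\pm x)|+|\tau(\pm x-h)|\big),\\
\chi(x)=\min\big(1,\si^2/\si_\al^2(x)\big),
\end{gather*}
and
\begin{equation}\label{Om}
\om^2=\bar\rho+\chi\bar\tau^2/\si^2+h,\qquad\Om=\om^2+\om\chi^{1/2}+\chi^{N+1}.
\end{equation}

\begin{lemma}\label{L22}
For each $R<\ff$,
\begin{equation}\label{good}
\int_{-R}^R\Om^2dx=O(h),\qquad\lim_{K\to\ff}\limsup_{h\downarrow0}\frac1h\int_{Kh\le|x|\le R}\Om^2dx=0,
\end{equation}
and $\int_{-R}^R\Om\,dx=o(h^{1/2})$.
\end{lemma}

\Proof Since $\bar\tau\le C\si$,
\[
\Om^2\le C\big(\bar\rho^2+\chi^{2N+2}+h\chi+h^2+\chi\bar\rho+\chi^2\bar\tau^2/\si^2\big).
\]
We check (\ref{good}) for each term. For $\bar\rho^2$ it follows from Lemma \ref{L21}(c). By Potter's bounds $\chi(x)\le C(h/|x|)^{\beta'-1}$ for $h\le|x|\le R$ and any $\beta'<\beta$. Hence (\ref{good}) holds for $h\chi+h^2$, and for $\chi^m$ whenever $m(\beta-1)>1$. By (\ref{N}) this includes $m=2N+2$. If $\beta>3/2$ it includes $m=2$, and the last two terms are at most $C(\bar\rho^2+\chi^2)$. If $\beta\le3/2$ use Lemma \ref{L21}(d). For $\chi\bar\rho$ take the supremum of $\chi$ out of the integral, and for the last term use H\"older's inequality with $m$ close to $2$.

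The final statement follows by splitting the integral at $|x|=Kh$ and applying the Schwarz inequality to both parts.\qed

\section{A matrix formula for renormalized increments}\label{sec3}

Let $\zeta$ be an independent exponential time with mean $1/\al$. In Sections \ref{sec3}--\ref{sec5} we write
\[
L^x=L^x_\zeta,\qquad U_x=\frac{L^{x+h}-L^x}\si,\qquad Q=\al\int P^z\,dz,
\]
where under $P^z$ the process starts at $z$. Thus $E^zL^x=u(x-z)$ and $Q(L^x)=1$.

\subsection{Kac's formula}

The next lemma is a form of the Feynman--Kac formula; see e.g.\ \cite{FP}.

\begin{lemma}\label{L31}
Let $A=\sum_k\la_kL^{y_k}$ be a finite sum, with nonzero complex $\la_k$ and with points $y_k$ that need not be distinct. Suppose that $E^{y_k}|e^{-A}|<\ff$ for all $k$. Then $\varphi(z)=E^ze^{-A}$ satisfies
\begin{equation}\label{kac}
1-\varphi(z)=\sum_ku(y_k-z)\la_k\varphi(y_k),\qquad Q(1-e^{-A})=\sum_k\la_k\varphi(y_k).
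\end{equation}
If $M=(u(y_l-y_k))_{k,l}+{\rm diag}(1/\la_k)$ is invertible, then $Q(1-e^{-A})={\bf 1}^TM^{-1}{\bf 1}$.
\end{lemma}

\Proof With $A_s=\sum\la_kL^{y_k}_s$ we have $1-e^{-A}=\int_0^\zeta e^{-(A_\zeta-A_s)}dA_s$. The Markov property gives the first identity, and integration in $z$ gives the second. At $z=y_k$ the first says that $M$ maps the vector $(\la_k\varphi(y_k))$ to ${\bf 1}$.\qed

Taking a single point we see that, under $Q$, $L^x$ has density
\begin{equation}\label{lawL}
u_0^{-2}e^{-\ell/u_0}\qquad\mbox{on }(0,\ff).
\end{equation}
Under $P^z$ it is stochastically dominated by an exponential variable with mean $u_0$.

Let $\langle\mu,\mu'\rangle=\int\!\!\int u(y-x)\,\mu(dx)\mu'(dy)$. We regard $M$ as the matrix of a bilinear form, namely $\langle\cdot,\cdot\rangle$ plus a diagonal form, in the basis $\{\delta_{y_k}\}$. The vector ${\bf 1}$ lists the total masses of the basis elements. The number ${\bf 1}^TM^{-1}{\bf 1}$ is unchanged if we use other bases for the rows and the columns and replace ${\bf 1}$ by the corresponding lists of masses. Our two bases always have the same list of masses, which consists of zeros and ones. We denote it by $\e$.

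To the pair $x,x+h$ we attach
\[
Y=\frac{\delta_{x+h}-\delta_x}\si,\qquad m=q_-\delta_x+q_+\delta_{x+h},\qquad m^*=q_+\delta_x+q_-\delta_{x+h}.
\]
The weights are chosen so that
\begin{equation}\label{orth}
\langle m,Y\rangle=\langle Y,m^*\rangle=0,\quad\langle Y,Y\rangle=1+\vt,\quad\langle m,m^*\rangle=\bar u:=u_0-q\si^2_\al(h).
\end{equation}
Let $A=-i\theta U_x$. Here and below, $a=1/\theta$. With rows $m,Y$ and columns $m^*,Y$,
\begin{equation}\label{dip}
M=\begin{pmatrix}\bar u&ia\\ia&1+\vt\end{pmatrix},\qquad Q(1-e^{i\theta U_x})=\frac1{\bar u}\Big(1-\frac1{1+b_0^2\theta^2}\Big)
\end{equation}
for real $\theta$, where $b_0^2=\bar u(1+\vt)$. Thus $U_x$ has $Q$-density $(2b_0\bar u)^{-1}e^{-|y|/b_0}$ on $\{y\ne0\}$. By (\ref{kac}), $E^ze^{i\theta U_x}$ is a rational function of $\theta$ with no poles other than $\pm i/b_0$. By (\ref{alpha}), $1/b_0\ge10c$. Consequently
\begin{equation}\label{lawU}
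Q(f^2(U_x))\le C\|f\|^2\qquad\mbox{and}\qquad E^ze^{2c|U_x|}<\ff.
\end{equation}

\subsection{Renormalized increments}

Let $G(\ell)=E\int_0^{\sqrt{2\ell}\eta}f(y)\,dy$. By the Schwarz inequality
\begin{equation}\label{FG}
|F(\ell)|\le C\|f\|\ell^{-1/4}e^{c^2\ell},\qquad|G(\ell)|\le C\|f\|e^{c^2\ell}.
\end{equation}
Hence for $0<\ep<c^{-2}$ and $\ell\ge0$ the functions $F_\ep^{(j)}(\ell)$ and $G^{(j)}_\ep(\ell)$ are smooth, vanish at $\ell=0$, and at each point are continuous linear functionals of $f$. Define
\[
g^h=\sum_{j=0}^N\frac{(-(1+q)\si^2)^j}{j!}\,g^{(j)}_{\si^2}
\]
and
\begin{equation}\label{Phi}
\Phi_x=f(U_x)-\frac{F^h(L^{x+h})+F^h(L^x)}2-\frac{G^h(L^{x+h})-G^h(L^x)}\si.
\end{equation}
The last term integrates to zero over the line. Its purpose is to remove the first Hermite component of $f$. (The function $G$ plays a related role in \cite{CLP}.)

Let $f_\theta(y)=1-e^{i\theta y}$, with $\theta\ne0$ and $|\Im\theta|\le c$, and let $e_w(\ell)=1-e^{-\ell/w}$. By (\ref{smooth}), $(e_w)_\ep=e_{w+\ep}$. For $f=f_\theta$ we have $F=e_{a^2}$ and $G=-iae_{a^2}$, so that (\ref{Phi}) becomes
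\begin{multline}\label{Phith}
\Phi^\theta_x=f_\theta(U_x)-\sum_{j=0}^N\frac{(-(1+q)\si^2)^j}{j!}\\
\times\partial_w^j\Big[\Big(\frac12-\frac{ia}\si\Big)e_w(L^{x+h})+\Big(\frac12+\frac{ia}\si\Big)e_w(L^x)\Big]_{w=a^2+\si^2}.
\end{multline}

Now take sites $x_1,\dots,x_n$ and complex numbers $a_1,\dots,a_n$. Let $A_0=\sum_j\la_jL^{y_j}$ be a finite, possibly empty, sum with $\la_j>0$. We call the $y_j$ test points. Give each site one of three types $0,+,-$, corresponding to the three exponents in (\ref{Phith}):
\[
A_k=-i\theta_kU_{x_k},\qquad A_k=L^{x_k+h}/w_k,\qquad A_k=L^{x_k}/w_k.
\]
We deform the matrix of $A_0+\dots+A_n$ by two complex parameters $z_k,s_k$ at each site. Dropping the subscript, put
\[
(b,b^*)=(-ia,-ia),\qquad(q_-s,\,q_+s),\qquad(-q_+s,\,-q_-s)
\]
for types $0,+,-$ respectively. Every site has a row labeled $m+bzY$ and a column labeled $m^*+b^*zY$. A site of type $0$ has a second row and column, both labeled $zY$. A test point has a row and column labeled $\delta_{y_j}$. An entry of $M$ whose row and column belong to different sites or test points is the pairing $\langle\cdot,\cdot\rangle$ of their labels. The diagonal blocks are $u_0+1/\la_j$ for a test point, and
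\begin{equation}\label{blocks}
\begin{pmatrix}\bar u+a^2-a^2z^2\vt&-iaz^2\vt\\-iaz^2\vt&1+z^2\vt\end{pmatrix},\qquad\bar u+w+qs^2(1+z^2\vt)
\end{equation}
for type $0$ and types $\pm$ respectively. Set $T=\e^TM^{-1}\e$.

Write $T^0,T^+,T^-$ for the values of $T$ as the type of site $k$ varies, and let
\[
\CC_kT=T^0-\sum_{j=0}^N\frac{(-(1+q)s^2)^j}{j!}\,\partial_w^j\Big[\Big(\frac12-\frac{ia}s\Big)T^++\Big(\frac12+\frac{ia}s\Big)T^-\Big]_{w=a^2+s^2},
\]
where $a,s,w$ belong to site $k$. Note that $\CC_k$ annihilates constants. Let $\KK$ be the value of $\CC_1\cdots\CC_nT$ when all $z_k=1$ and all $s_k=\si$. At these values the labels of type $+$ and $-$ are $\delta_{x+h}$ and $\delta_x$. By (\ref{orth}) and (\ref{dip}), $M$ is then the matrix of Lemma \ref{L31} in new bases. Therefore, if $M$ is invertible for all types and $a_k=1/\theta_k$,
\begin{equation}\label{K}
\KK=(-1)^{n+1}Q\Big(e^{-A_0}\prod_{k=1}^n\Phi^{\theta_k}_{x_k}\Big).
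\end{equation}
We use (\ref{K}) in two cases. In the first all $\theta_k$ are real, and the exponentials are bounded. In the second $n=2$ and $|\Im\theta_k|=c$. Then, for $w$ near $a^2+\ep$ with $0<\ep\le u_0$, either $\Re w>0$ or $|w|>9u_0$ by (\ref{alpha}). The integrability needed in Lemma \ref{L31}, and for differentiating in $w$, follows from (\ref{lawL}), (\ref{lawU}) and the Schwarz inequality.

The next lemma is the key step in the paper.

\begin{lemma}\label{key}
Let $J\subset\{1,\dots,n\}$, let $\bar z_k\ge2$ for $k\in J$, and let $\bar s_k\ge2\si$ for all $k$. Suppose there are constants $T_*$ and $B$ such that, for all choices of types, $M$ is invertible and $|T-T_*|\le B$ whenever
\begin{equation}\label{poly}
|s_k|\le\bar s_k,\quad|w_k-a_k^2|\le2\bar s_k^2,\quad|z_k|\le\bar z_k\ \ (k\in J),\quad z_k=1\ \ (k\notin J).
\end{equation}
Then, with $C$ depending only on $n$ and $N$,
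\[
|\KK|\le CB\prod_{k=1}^n\Big(1+\frac{|a_k|}{\bar s_k}\Big)\prod_{k\in J}\Big(\frac1{\bar z_k^2}+\frac\si{\bar z_k\bar s_k}+\Big(\frac\si{\bar s_k}\Big)^{2N+2}\Big).
\]
\end{lemma}

\Proof Since $T^+=T^-$ when $s=0$, the function $\CC_1\cdots\CC_nT=\CC_1\cdots\CC_n(T-T_*)$ is analytic in the $s_k$, and in the $z_k$, $k\in J$. When all $|s_k|=\bar s_k$, Cauchy's estimate in each $w_k$, on a circle of radius $\bar s_k^2$, bounds it by $CB\prod(1+|a_k|/\bar s_k)$. We claim that for each $k\in J$, every monomial in its power series is divisible by one of
\[
z_k^2,\qquad z_ks_k,\qquad s_k^{2N+2}.
\]
The lemma follows from this by applying Cauchy's estimates to the coefficients and summing geometric series with ratios $1/\bar z_k\le1/2$ and $\si/\bar s_k\le1/2$.

It is enough to prove the claim for $\CC_kT$, with the types and parameters of the other sites fixed. Let $S(y,\xi,\xi^*)$ be the value of $\e^TM^{-1}\e$ when site $k$ is given the single row $m+\xi Y$, the single column $m^*+\xi^*Y$, and the diagonal entry $\bar u+y$. By hypothesis $S$ is analytic near $(a^2,0,0)$. We have
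\[
T^\pm=S(w+qs^2,zb,zb^*)+O(z^2),\qquad T^0=S(a^2,-iaz,-iaz)+O(z^2).
\]
The first is immediate from (\ref{blocks}). For the second, note that the second row and column of a site of type $0$ have mass zero, diagonal entry $1+O(z^2)$, and all other entries $O(z)$. Eliminating them changes the rest of the matrix by $O(z^2)$.

At $z=0$ the sum in $\CC_kT$ is the Taylor polynomial of degree $N$ of $S(\cdot,0,0)$, centered at $a^2+(1+q)s^2$ and evaluated at $a^2$. Hence $\CC_kT=O(s^{2N+2})$ at $z=0$. Next let $S'=\partial_\xi S+\partial_{\xi^*}S$. At $z=0$, because $q_++q_-=1$,
\[
\partial_zT^0=-iaS'(a^2,0,0),\qquad\partial_z(T^+-T^-)=sS'(w+qs^2,0,0),
\]
and $\partial_z(T^++T^-)=O(s)$. Hence $\partial_z\CC_kT$ vanishes at $z=s=0$. This proves the claim.\qed

In applying Lemma \ref{key} we use the following consequences of the definitions. For different sites $k$ and $l$,
\begin{equation}\label{entries}
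|\langle Y_k,Y_l\rangle|\le\bar\rho(x_k-x_l),\qquad|\langle Y_k,m^*_l\rangle|,\ |\langle m_l,Y_k\rangle|\le\bar\tau(x_k-x_l).
\end{equation}
The second bound also holds with a test point in place of site $l$.

\section{$L^2$ results}\label{sec4}

In this section constants do not depend on $f$, $x$ or $y$. Our goal is the following bound.

\begin{proposition}\label{P4}
For all $f$ satisfying (\ref{Hf}) and all $x,y$,
\[
|Q(\Phi_x\Phi_y)|\le C\|f\|^2\,\Om^2(x-y).
\]
\end{proposition}

Let $\Lambda=\{\theta:|\Im\theta|=c\}$. For $0<D\le2u_0$ set
\[
\cA_D=\{1/\theta:\theta\in\Lambda\}\cup\{a:|a|^2\le D/4\}.
\]
For $a_1,a_2\in\cA_D$ put $\pi_k=D+a_k^2$. If $\theta\in\Lambda$ and $|\Re\theta|\ge4c$, then $|\arg\theta^{-2}|<\pi/6$. For the other $\theta\in\Lambda$, $|\theta|^{-2}>11u_0$ by (\ref{alpha}). It follows that $|\pi_k|$ is bounded, is comparable to $D+|a_k|^2$, and that
\begin{equation}\label{alt}
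\mbox{either}\quad|\arg\pi_k|\le\pi/6\ \mbox{ and }\ \Re\pi_k\ge3D/4,\qquad\mbox{or}\quad|\pi_k|\ge9u_0.
\end{equation}

\begin{lemma}\label{L41}
Let $v,v'$ be real, with $0\le v\pm v'\le u_0$, $|v'|\le2D$ and $v+D\ge u_0/2$. Let
\[
M_0=\begin{pmatrix}v+\pi_1&v+v'\\v-v'&v+\pi_2\end{pmatrix}\oplus I,\qquad\Delta={\rm diag}(|\pi_1|^{1/2},|\pi_2|^{1/2})\oplus I,
\]
where $I$ is an identity matrix of order $0$, $1$ or $2$, and let $\e=(1,1)\oplus0$. There are constants $\ga_0>0$ and $C$, depending only on $c$ and $u_0$, such that $|M_0^{-1}\e|\le C$ and $|\e^TM_0^{-1}|\le C$, and such that if $M=M_0+\Delta E\Delta$, with all $|E_{kl}|\le\ga_0$, then $M$ is invertible and
\[
\big|\e^TM^{-1}\e-(v+D)^{-1}\big|\le C|\pi_1\pi_2|^{1/2}.
\]
\end{lemma}

\Proof Let $d=\det M_0=\pi_1\pi_2+v'^2+v(\pi_1+\pi_2)$. If the first alternative in (\ref{alt}) holds for both $k$, then $2\Re d\ge|\pi_1\pi_2|+v(|\pi_1|+|\pi_2|)\ge(3D/8+v)(|\pi_1|+|\pi_2|)$. Otherwise $|(v+\pi_1)(v+\pi_2)|\ge8u_0\cdot3u_0/8$, so that $|d|\ge2u_0^2$. In both cases
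\[
|d|\ge C^{-1}(|\pi_1|+|\pi_2|).
\]
Hence $\Delta M_0^{-1}\Delta$ is bounded. Also $M_0^{-1}\e=d^{-1}(\pi_2-v',\pi_1+v')\oplus0$ and $|v'|\le C\min_k|\pi_k|$. Therefore $|M_0^{-1}\e|\le C$ and $|\Delta M_0^{-1}\e|^2\le C\min_k|\pi_k|$. The same holds for the transpose. For small $\ga_0$ the Neumann series converges and gives $|\e^T(M^{-1}-M_0^{-1})\e|\le C\min_k|\pi_k|$. Finally,
\[
\e^TM_0^{-1}\e-\frac1{v+D}=\frac{D(\pi_1+\pi_2)-\pi_1\pi_2-v'^2}{(v+D)d}
\]
has the same bound.\qed

Let $f$ be smooth, with compact support not containing $0$. Applying Fourier inversion to $f(y)e^{-c|y|}$ on each half line, we can write
\begin{equation}\label{rep}
f=\int_\Lambda\hat f(\theta)f_\theta\,|d\theta|,\qquad\int_\Lambda\hat f\,|d\theta|=0,\qquad\int_\Lambda|\hat f|^2\,|d\theta|\le C\|f\|^2,
\end{equation}
with $\hat f$ rapidly decreasing. For a kernel $S$ set
\[
[S]=\int_\Lambda\!\int_\Lambda\hat f(\theta_1)\hat f(\theta_2)S(1/\theta_1,1/\theta_2)\,|d\theta_1||d\theta_2|.
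\]
By (\ref{rep}), $[S]=0$ when $S$ is bounded and depends on only one of its variables.

\begin{lemma}\label{L42}
(a) If $|S(a_1,a_2)|\le B|a_1a_2|$, then $|[S]|\le CB\|f\|^2$.

Suppose now that $S$ is defined on $\cA_D^2$, and is analytic in the disc $|a|^2<D/4$ in each variable when the other is fixed.

\noindent(b) If $|S|\le B|\pi_1\pi_2|^{1/2}$, then $|[S]|\le CB\|f\|^2$.

\noindent(c) If $|S|\le B$, then $|[S]|\le CBD^{-1/2}\|f\|^2$.
\end{lemma}

\Proof Part (a) is the Schwarz inequality. In (b) and (c) we may replace $S$ by
\[
S(a_1,a_2)-S(0,a_2)-S(a_1,0)+S(0,0).
\]
In each variable in turn, use the Schwarz lemma inside the disc and the triangle inequality outside it. The new kernel is at most $CB|a_1a_2|$ in (b), and at most $CB\prod_k\min(1,|a_k|D^{-1/2})$ in (c). Since $\int_\Lambda\min(1,|\theta|^{-2}D^{-1})\,|d\theta|\le CD^{-1/2}$, both statements follow.\qed

\begin{lemma}\label{L43}
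For all $f$ satisfying (\ref{Hf}), $0<\ep\le u_0$ and $1\le j\le N+1$,
\begin{equation}\label{one}
\big|Q\big(F^{(j)}_\ep(L^x)F^{(j)}_\ep(L^y)\big)\big|\le C\|f\|^2\big(\ep+\si_\al^2(x-y)\big)^{1/2-2j}.
\end{equation}
In addition $Q(\Phi_x^2)\le C\|f\|^2$.
\end{lemma}

\Proof Assume first that $f$ is as in (\ref{rep}). Let $T_{xy}(w_1,w_2)=\e^TM^{-1}\e$ for
\[
M=\begin{pmatrix}u_0+w_1&u(y-x)\\u(x-y)&u_0+w_2\end{pmatrix},\qquad w_k=a_k^2+\ep.
\]
By Lemma \ref{L31}, for $\theta_k\in\Lambda$,
\[
Q\big(e_{w_1}(L^x)e_{w_2}(L^y)\big)=\frac1{u_0+w_1}+\frac1{u_0+w_2}-T_{xy}(w_1,w_2).
\]
This $M$ is a matrix $M_0$ as in Lemma \ref{L41}, with $D=\ep+\si^2_\al(x-y)/2$. That lemma allows us to move $w_k$ by $\ga_0|\pi_k|$. So for $j\ge1$ Cauchy's estimate gives
\[
|\partial_{w_1}^j\partial_{w_2}^jT_{xy}|\le C|\pi_1\pi_2|^{1/2-j}\le CD^{1-2j}\qquad\mbox{on }\cA_D^2.
\]
Now (\ref{one}) follows from Lemma \ref{L42}(c). For $j=0$, Lemmas \ref{L41} and \ref{L42}(b) give $Q(F_\ep^2(L^x))\le C\|f\|^2$. The kernels for $G$ are those for $F$ multiplied by $-a_1a_2$. Hence by Lemma \ref{L42}(a)
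\[
Q\big(G^{(j)}_\ep(L^x)^2\big)\le C\ep^{1-2j}\|f\|^2,\qquad j\ge1.
\]
The kernel for $Q\big((G_\ep(L^y)-G_\ep(L^x))^2\big)$ is $a_1a_2(T_{xx}-T_{xy}-T_{yx}+T_{yy})$. When $y=x+h$ the four matrices differ by $O(\si^2)$. The identity $M^{-1}-M'^{-1}=M^{-1}(M'-M)M'^{-1}$ and Lemma \ref{L41} bound this kernel by $C\si^2|a_1a_2|$, so
\[
Q\big((G_\ep(L^{x+h})-G_\ep(L^x))^2\big)\le C\si^2\|f\|^2.
\]
Taking $\ep=\si^2$ and using (\ref{lawU}), we see that every term of (\ref{Phi}) has $L^2(Q)$ norm at most $C\|f\|$.

A general $f$ is a limit in $\|\cdot\|$ of functions as in (\ref{rep}). The corresponding variables $F^{(j)}_\ep(L^x)$ and $\Phi_x$ are Cauchy in $L^2(Q)$ by what we have just proved. By (\ref{lawU}) and (\ref{FG}) they converge to the variables attached to $f$.\qed

\noindent{\bf Proof of Proposition \ref{P4}}\quad By Lemma \ref{L43} we may assume that $f$ is as in (\ref{rep}), and that $\om=\om(x-y)$ and $\chi=\chi(x-y)$ are below any fixed positive number. Take the two sites $x_1=x$, $x_2=y$ and no test points. Define $v$, $v'$ and $D$ by
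\[
v+v'=\langle m_1,m_2^*\rangle,\qquad v-v'=\langle m_2,m_1^*\rangle,\qquad D=\bar u-v.
\]
By Lemma \ref{L21}(b), $D=\si^2_\al(x-y)/2+O(\si^2)$. So $\si^2/D$ is comparable to $\chi$, and $|v'|\le u_0-v\le2D$. Thus the hypotheses of Lemma \ref{L41} hold.

Fix $a_1,a_2\in\cA_D$ and a small $\ga>0$. Let $J=\{1,2\}$ and
\[
\bar z_k=\ga/\om,\qquad\bar s_k=\ga|\pi_k|^{1/2}.
\]
In the region (\ref{poly}) we have $|b_k|,|b^*_k|\le C|\pi_k|^{1/2}$ for all types, and by (\ref{close}) and (\ref{Om})
\[
|z_k^2\vt|\le C\ga^2,\qquad|z_1z_2|\,\bar\rho\le\ga^2,\qquad|z_k|\,\bar\tau\le\ga\si\chi^{-1/2}\le C\ga D^{1/2}.
\]
Since $D\le C|\pi_k|$, it follows from (\ref{blocks}) and (\ref{entries}) that $M=M_0+\Delta E\Delta$ with $|E_{kl}|\le C\ga$. (The rows and columns labeled $z_kY_k$ are placed last.) Fix $\ga$ so that $C\ga\le\ga_0$. Because $\om$ and $\chi$ are small, $\bar z_k\ge2$ and $\bar s_k\ge2\si$. Moreover $|a_k|/\bar s_k\le C$ and $\si/\bar s_k\le C\chi^{1/2}$. Lemmas \ref{L41} and \ref{key} now give
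\[
|\KK(a_1,a_2)|\le C\,\Om^2(x-y)\,|\pi_1\pi_2|^{1/2}\qquad\mbox{on }\cA_D^2.
\]
The function $\KK$ is rational in $(a_1,a_2)$, and its denominators do not vanish on this set. By (\ref{K}) and (\ref{rep}), $Q(\Phi_x\Phi_y)=-[\KK]$. Lemma \ref{L42}(b) completes the proof.\qed

\section{The limit at an exponential time}\label{sec5}

For a Borel set $B$ let
\[
Z_h(B)=h^{-1/2}\int_B\Phi_x\,dx,\qquad\VV(B)=\int_BV(L^x)\,dx.
\]
Since $r$ is a correlation function in $L^2$, we have $0\le\int r^k\le\int r^2$ for $k\ge2$. Hence $V^{1/2}(\ell)$ is a seminorm in $f$, and $V(\ell)\le CEf^2(\sqrt{2\ell}\,\eta)$. By (\ref{lawL}), under $Q$ the variable $\sqrt{2L^x}\,\eta$ has a density proportional to $e^{-|y|/\sqrt{u_0}}$ on $\{y\neq 0\}$. Therefore
\begin{equation}\label{Vb}
Q(V(L^x))\le C\|f\|^2.
\end{equation}

\begin{proposition}\label{P5}
For all $f$ satisfying (\ref{Hf}), all Borel sets $B$, all $W\in L^1(Q)$ and all real $\xi$,
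\begin{equation}\label{stab}
\lim_{h\downarrow0}Q\big(We^{i\xi Z_h(B)}\big)=Q\big(We^{-\xi^2\VV(B)/2}\big).
\end{equation}
\end{proposition}

We first describe the matrices that arise in the limit $h\to0$. Take finitely many indices $k$, with locations $x_k$. Call some of them points, and give these numbers $w_k>0$. Call the others increments, and give these real numbers $a_k=1/\theta_k$ and $w_k=0$. Let $\Sigma$ be a real matrix indexed by the increments, such that $\Sigma+\Sigma^T$ is nonnegative definite and $\Sigma_{kl}=0$ when $x_k\ne x_l$. Set
\begin{equation}\label{Mlim}
M=\begin{pmatrix}(u(x_l-x_k))+{\rm diag}(w_k)&i{\sf a}\\i{\sf a}^T&\Sigma\end{pmatrix},\qquad\e={\bf 1}\oplus0,
\end{equation}
where ${\sf a}_{kk}=a_k$ for increments and all other entries of ${\sf a}$ are zero.

\begin{lemma}\label{L51}
The matrix (\ref{Mlim}) is invertible, and $\e^TM^{-1}\e=Q(1-e^{-A})$, where
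\[
A=\sum_{\rm points}L^{x_k}/w_k+\sum_{\rm increments}\theta_k\theta_l\Sigma_{kl}L^{x_k}.
\]
\end{lemma}

\Proof Write $A=\sum_x\la_xL^x$, a sum over the distinct locations. Then $\la_x\ge0$. Suppose that $M(\mu\oplus\mu')=\iota\e$, where $\iota=0$ or $1$, and put $\varphi(x)=\iota-\sum_lu(x_l-x)\mu_l$. For a point the equations give $\mu_k=\varphi(x_k)/w_k$. For an increment they give $\mu_k'=-i\theta_k\varphi(x_k)$ and $\mu_k=\sum_l\theta_k\theta_l\Sigma_{kl}\varphi(x_k)$. Therefore
\[
\varphi(x)+\sum_yu(y-x)\la_y\varphi(y)=\iota,\qquad\sum_k\mu_k=\sum_x\la_x\varphi(x).
\]
Let $\iota=0$. Multiply by $\la_x\overline{\varphi(x)}$, sum, and take real parts. Since $u(x)+u(-x)$ is positive definite, all $\la_x\varphi(x)=0$. Hence $\varphi$, $\mu$ and $\mu'$ vanish, and $M$ is invertible. For $\iota=1$ the same argument shows that the equation for $\varphi$ has only one solution, and the result follows from (\ref{kac}).\qed

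\noindent{\bf Proof of Proposition \ref{P5}}\quad In Steps 1--3, $B$ is bounded, $f$ is a real valued finite linear combination of functions $f_\theta$ with real $\theta$, and
\[
W=(1-e^{-L^{y_0}})e^{-A_0},
\]
with $A_0$ as in Section \ref{sec3}. Then $WQ$ is a finite measure. Constants may now depend on $f$, $B$, $W$ and $n$.

\medskip\noindent{\it Step 1. A bound for mixed moments.} Let $x_{n+1},\dots,x_{n'}$ be all the points that appear in $W$. We claim that for $x_1,\dots,x_n\in B$
\begin{equation}\label{mom}
\Big|Q\Big(W\prod_{k=1}^n\Phi_{x_k}\Big)\Big|\le C\prod_{k=1}^n\ \sum_{l\le n',\,l\ne k}\Om(x_k-x_l).
\end{equation}
Since $W$ is a difference of two exponentials, by (\ref{K}) it suffices to prove this bound for $\KK$, with fixed real $\theta_k$. For a small $\ga>0$ put
\[
\om_k^2=\sum_{l\ne k}\om^2(x_k-x_l),\quad J=\{k\le n:\om_k\le\ga/2\},\quad\bar z_k=\ga/\om_k,\quad\bar s_k=\ga.
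\]
Note that $\si^2\le C\chi$, so that $\bar\tau\le C\om$. By (\ref{blocks}) and (\ref{entries}), throughout (\ref{poly}) the matrix $M$ is within $C\ga$ of the matrix $M'$ obtained by setting $s_k=0$ and $w_k=a_k^2$ for all $k$, and $z_k=0$ for $k\in J$.

At each site of type $0$, add $ia$ times the second row of $M'$ to the first row, and do the same for the columns. This is a fixed invertible transformation, which brings us back to the bases in (\ref{dip}). By Lemma \ref{L21}(b) and (c) the resulting matrices are bounded, and each of their limit points as $h\to0$, with the sites and $J$ varying arbitrarily, has the form (\ref{Mlim}). Indeed, $\Sigma$ is the direct sum of an identity matrix and a limit of matrices $(\langle Y_k,Y_l\rangle)$, and $\rho\to0$ uniformly away from the origin. By Lemma \ref{L51} and compactness, $M'^{-1}$ is bounded for small $h$, with a bound that does not depend on $\ga$. So we can fix $\ga$ such that $M$ is invertible and $|T|\le C$ on (\ref{poly}). Lemma \ref{key} gives
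\[
|\KK|\le C\prod_{k\in J}\big(\om_k^2+\si\om_k+\si^{2N+2}\big).
\]
Since $\si^2\le C\chi$, and $\om_k>\ga/2$ for $k\notin J$, we get (\ref{mom}).

\medskip\noindent{\it Step 2. Reduction to pairs.} This is the counting argument of Breuer and Major \cite{BM}. The right side of (\ref{mom}) is a sum of terms $\prod_k\Om(x_k-x_{j(k)})$, over maps with $j(k)\ne k$. Integrate one of them over $B^n$, taking all norms of $\Om$ on a fixed large interval. A variable to which no remaining site is mapped can be integrated out at a cost of $\|\Om\|_1=o(h^{1/2})$, by Lemma \ref{L22}. When no such variable is left, what remains is a union of cycles. A cycle of length $l$ contributes at most $|B|\,\|\Om\|_2^2\|\Om\|_1^{l-2}$. Thus the integral is $o(h^{n/2})$ unless $j$ is a pairing of $\{1,\dots,n\}$. In particular $Q(WZ_h^n(B))\to0$ for odd $n$.

Let $n$ be even. For a pairing, consider the subset of $B^n$ on which paired sites are within $Kh$ of each other. Two such sets intersect in measure $O(h^{n/2+1})$, and the integrand is bounded. By (\ref{good}), the contribution to $Q(WZ^n_h(B))$ of the complement of their union vanishes when we let $h\to0$ and then $K\to\ff$.

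\medskip\noindent{\it Step 3. The limit on pairs.} Place the pairs at $x_k$ and $x_k+hy_k$, $k\le n/2$, with the $x_k$ distinct and fixed. Apply Lemma \ref{L31}, in the bases of (\ref{dip}), to the joint Fourier--Laplace transform of the increments and local times at these sites. The matrix converges to (\ref{Mlim}), where $\Sigma$ is block diagonal with blocks
\[
\begin{pmatrix}1&\rho_0(y_k)\\\rho_0(-y_k)&1\end{pmatrix}.
\]
By Lemmas \ref{L51} and \ref{L21}(c), under $WQ$,
\begin{equation}\label{loc}
\big(L^{x_k},U_{x_k},U_{x_k+hy_k}\big)_k\Longrightarrow\big(L^{x_k},\sqrt{2L^{x_k}}\,\eta_k,\sqrt{2L^{x_k}}\,\eta_k'\big)_k.
\end{equation}
Here the $(\eta_k,\eta'_k)$ are standard normal pairs with correlations $r(y_k)$, independent of each other and of $L$. (For symmetric stable processes, limit laws of this kind are due to Rosen \cite{R1} and Eisenbaum \cite{E}.)

For the present $f$, the functions $F$ and $G$ have bounded derivatives, and $F^h-F$ and $G^h-G$ are uniformly $O(\si^2)$. Hence
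\[
\Phi_x=f(U_x)-F(L^x)-G'(L^x)U_x+O\big(\si(1+U_x^2)\big).
\]
Now $G'(\ell)=Ef'(\sqrt{2\ell}\,\eta)$, so $F(\ell)+G'(\ell)\sqrt{2\ell}\,\eta$ is the part of the Hermite expansion of $f(\sqrt{2\ell}\,\eta)$ of order at most one. All moments of $U_x$ under $WQ$ are bounded, by (\ref{dip}). Therefore (\ref{loc}) shows that the mixed moment converges to
\[
Q\Big(W\prod_{k\le n/2}v(L^{x_k},y_k)\Big),\qquad v(\ell,y)=\sum_{j\ge2}\big(Ef(\sqrt{2\ell}\,\eta)H_j(\eta)\big)^2r^j(y).
\]
Integrate over $x_k\in B$ and $|y_k|\le K$, using bounded convergence and the continuity of translation of $1_B$ in $L^1$. Then let $K\to\ff$, using $|v(\ell,y)|\le Cr^2(y)$. We get
\[
\lim_{h\downarrow0}Q\big(WZ_h^n(B)\big)=(n-1)!!\;Q\big(W\VV^{n/2}(B)\big).
\]
Since $\VV(B)$ is bounded these moments determine the limit law, and (\ref{stab}) follows.

\medskip\noindent{\it Step 4. The general case.} The linear span of the variables $e^{-A_0}$ is an algebra that contains the constants and generates $\si(L)$. Hence (\ref{stab}) holds for all $\si(L)$-measurable $W\in L^1(Q)$ that vanish off $\{L^{y_0}>0\}$. These sets, for rational $y_0$, cover the sample space up to a null set. By conditioning on $L$ we obtain all $W\in L^1(Q)$.

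By Proposition \ref{P4}, Lemma \ref{L22} and (\ref{Vb}), for bounded $B$,
\[
Q(Z_h^2(B))+Q(\VV(B))\le C_B\|f\|^2,
\]
with $C_B$ independent of $f$. The span of the $f_\theta$, $\theta$ real, is dense for $\|\cdot\|$. (If $g$ is orthogonal to it, then $g(y)e^{-2c|y|}$ is integrable and has a constant Fourier transform, so $g=0$.) This gives (\ref{stab}) for all $f$, first for bounded $W\in L^1(Q)$ and then for all $W\in L^1(Q)$. Finally, on the event $\{\sup_{s\le\zeta}|X_s|\le R\}$ any set $B$ can be replaced by $B\cap[-R-1,R+1]$. Letting $R\to\ff$ completes the proof.\qed

\section{Proofs of Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1}}\label{sec6}

Time spent outside a closed set does not affect the local times on that set. This lets us randomize a fixed time. For a closed set $S$ let $L_t|_S$ be the restriction of $x\mapsto L^x_t$ to $S$, and let
\[
E_S=\{X_s\notin S\mbox{ for some }s<t\}.
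\]

\begin{lemma}\label{L61}
For any initial distribution and any $t>0$, the law of $L_t|_S$ under $P(\,\cdot\,\cap E_S)$ is absolutely continuous with respect to the law of $L_\zeta|_S$ under $P$.
\end{lemma}

\Proof Suppose that $P(L_\zeta|_S\in\NN)=0$, so that $P(L_s|_S\in\NN)=0$ for almost all $s$. By right continuity it suffices to show that $P(X_{t_1}\notin S,\,L_t|_S\in\NN)=0$ for each $t_1<t$. Fix $0<\ep<t-t_1$ and set
\[
g(s)=P\big(X_{t_1}\notin S,\ (L_{t_1}+L_{t+s-\ep}-L_{t_1+s})|_S\in\NN\big),\qquad s>0.
\]
The increment of $L$ here is over a time interval whose length does not depend on $s$. By the Markov property $g(s)=E\int p_s(y-X_{t_1})\Theta(y)\,dy$, where $0\le\Theta\le1$ is a random function that does not depend on $s$. By Fourier inversion and Scheff\'e's lemma, $s\mapsto p_s$ is continuous in $L^1$. So $g$ is continuous.

Let $O_\ep$ be the event that $X_{t_1}\notin S$ and $X$ visits $S$ during $[t_1,t_1+2\ep]$. On $\{X_{t_1}\notin S\}\setminus O_\ep$, for $s\le2\ep$, the function in the definition of $g$ is $L_{t+s-\ep}|_S$. Hence $g(s)\le P(O_\ep)$ for almost all $s\le2\ep$, and by continuity for $s=\ep$. Therefore
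\[
P(X_{t_1}\notin S,\,L_t|_S\in\NN)\le g(\ep)+P(O_\ep)\le2P(O_\ep),
\]
and this tends to zero with $\ep$.\qed

\noindent{\bf Proof of Theorem \ref{T1}}\quad Give $X$ an initial distribution with a bounded density, so that $P\le CQ$. This does not change the integrals in the theorem, which are invariant under translation of the path. For a bounded set $B$ let
\[
\RR_{j,\ep}(B)=\int_BF^{(j)}_\ep(L^x)\,dx,
\]
at first with $L=L_\zeta$. Then $\partial_\ep\RR_{j,\ep}=\RR_{j+1,\ep}$. Let $\nu=1/(\beta-1)$, so that $2N\le\nu<2N+2$. Choose $\ga>0$ with $4\ga<\min(1/2,\,2N+2-\nu)$, and put $\nu'=\nu-1/2+4\ga$. Then $\nu'<2N+3/2$, and $\si_\al^{-2\nu'}$ is locally integrable because $\nu'<\nu$. By (\ref{one}),
\[
Q\big(\RR^2_{N+1,\ep}(B)\big)\le C\ep^{\nu'-2N-3/2}\int_B\!\int_B\si_\al^{-2\nu'}(x-y)\,dx\,dy\le C\ep^{\nu+4\ga-2N-2}.
\]
Consequently, almost surely,
\begin{equation}\label{as}
\int_0^{u_0}\ep^{N-\nu/2-\ga}\,|\RR_{N+1,\ep}(B)|\,d\ep<\ff.
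\end{equation}
The power of $\ep$ here is negative. So $\RR_{N+1,\ep}(B)$ is integrable at zero, and $\RR_{j,\ep}(B)$ converges as $\ep\downarrow0$ for $j=N,N-1,\dots,0$.

To identify the limit for $j=0$, let $\LL g(v)=v^{-2}\int_0^\ff g(\ell)e^{-\ell/v}d\ell$. For $g\ge0$ with $g(0)=0$,
\begin{equation}\label{Lap}
\LL g_\ep(v)=\LL g(v+\ep).
\end{equation}
Indeed both sides are integrals of $g$ against finite measures on $(0,\ff)$, and they agree for $g=e_w$, since $\LL e_w(v)=1/(v+w)$. By (\ref{lawL}) and (\ref{Lap}), $Q|g_\ep(L^x)|\le4\LL|g|(2u_0)$ for $\ep\le u_0$. Approximating $g$ by linear combinations of the $e_w$, we find that
\begin{equation}\label{L1}
\lim_{\ep\downarrow0}Q|g_\ep(L^x)-g(L^x)|=0\qquad\mbox{if }\LL|g|(2u_0)<\ff.
\end{equation}
By (\ref{FG}) this applies to $F$. Hence, almost surely,
\begin{equation}\label{as2}
\lim_{\ep\downarrow0}\RR_{0,\ep}(B)=\int_BF(L^x)\,dx,\qquad\int_B\big(|F(L^x)|+V(L^x)+|f(U_x)|\big)dx<\ff.
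\end{equation}
In the second statement $h$ is small and fixed, and we also use (\ref{lawU}) and (\ref{Vb}).

Now let $B=[k/n,(k+1)/n]$ and $S=B\cup(B+h)$. Both (\ref{as}) and (\ref{as2}) are properties of $L|_S$. By Lemma \ref{L61} they hold with $L=L_t$, almost surely on $E_S$. Since $\int L^x_t\,dx=t$, the events $E_S$ occur for all $k$ as soon as $n>2\sup_xL^x_t/t$. Since $L_t$ has compact support, only finitely many $k$ matter. Thus (\ref{as}) and (\ref{as2}) hold almost surely with $L=L_t$ and $B$ the whole line. This proves the theorem. It also shows that the integrals in (\ref{main}) are finite.\qed

\noindent{\bf Proof of Theorem \ref{T2}}\quad We now define $Z_h(B)$, $\VV(B)$ and $\RR_{j,\ep}(B)$ with $L=L_t$, and omit $B$ when it is the whole line. By (\ref{Phi}),
\[
Z_h=\frac1{\sqrt h}\bigg\{\int f(U_x)\,dx-\sum_{j=0}^N\frac{(-\ep-q\si^2)^j}{j!}\,\RR_{j,\ep}\bigg\}\qquad\mbox{at }\ep=\si^2.
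\]
The derivative of the sum with respect to $\ep$ is $(-\ep-q\si^2)^N\RR_{N+1,\ep}/N!$. By (\ref{as}) its values at $\ep=\si^2$ and $\ep=0$ differ by at most
\[
C\si^{2N}\int_0^{\si^2}|\RR_{N+1,\ep}|\,d\ep=O(\si^{\nu+2\ga})=o(h^{1/2})\qquad\mbox{a.s.},
\]
since $\si^\nu$ is regularly varying with index $1/2$. By (\ref{close}) we may then replace $q\si^2$ by $\ka(h)$. So it remains to show that for all real $\xi$ and all $W$ determined by $X$, with $|W|\le1$,
\begin{equation}\label{last}
\lim_{h\downarrow0}E\big(We^{i\xi Z_h}\big)=E\big(We^{-\xi^2\VV/2}\big).
\end{equation}

Translate $X$ by an independent variable that is uniform on $(-b,b)$. This does not change $Z_h$ or $\VV$. Suppose that $S$ is closed and contains $B\cup(B+h)$ for all small $h$. Then $Z_h(B)$ and $\VV(B)$ are functions of $L_t|_S$. By Lemma \ref{L61} and the Radon--Nikodym theorem there is an integrable $W'$ such that
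\[
E\big(W1_{E_S}\,\Theta(L_t|_S)\big)=E\big(W'\,\Theta(L_\zeta|_S)\big)
\]
for all bounded measurable $\Theta$. Since $P$ is absolutely continuous with respect to $Q$, Proposition \ref{P5} gives
\begin{equation}\label{piece}
\lim_{h\downarrow0}E\big(W1_{E_S}e^{i\xi Z_h(B)}\big)=E\big(W1_{E_S}e^{-\xi^2\VV(B)/2}\big).
\end{equation}
We use this twice. First take $B_1=\{|x|>2b\}$ and $S=\{|x|\ge b\}$. Then $E_S$ is certain, so (\ref{last}) holds for $Z_h(B_1)$ and $\VV(B_1)$. Next take $B_2=[-2b,2b]$, $S=[-3b,3b]$ and $W=1$. Then (\ref{piece}) gives
\[
\limsup_{h\downarrow0}E\big|e^{i\xi Z_h(B_2)}-1\big|^2\le4P(E_S^c)+2E\big(1-e^{-\xi^2\VV(B_2)/2}\big).
\]
In terms of the untranslated process, $E_S^c\subset\{\sup_{s<t}|X_s|\le4b\}$ and $\VV(B_2)\le\int_{-3b}^{3b}V(L^x_t)\,dx$. Hence $P(E_S^c)\to0$ and $\VV(B_2)\to0$ almost surely as $b\to0$. Since $Z_h=Z_h(B_1)+Z_h(B_2)$ and $\VV=\VV(B_1)+\VV(B_2)$, we get (\ref{last}).\qed

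\noindent{\bf Proof of Corollary \ref{C1}}\quad For $s>-1$ let $\phi_s(\ell)=\ell^s1_{\{\ell>0\}}/\Gamma(s+1)$, so that $\LL\phi_s(v)=v^{s-1}$. By (\ref{Lap}) and the binomial theorem, $(\phi_s)_\ep$ and $\phi_{s,\ep}$ both have transform $(v+\ep)^{s-1}$ for $v<\ep$. Hence they are equal. For all real $s$, termwise differentiation gives $\partial_\ep\phi_{s,\ep}=(s-1)\phi_{s-1,\ep}$.

Let $f(y)=|y|^p1_{\{y\ne0\}}$, $p\ge0$. By the duplication formula $F=\Gamma(p+1)\phi_{p/2}$, and so
\[
F^{(j)}_\ep=\Gamma(p+1)\,j!\binom{p/2-1}j\phi_{p/2-j,\ep}.
\]
Every $s\in[-N,-1]$ equals $p/2-j$ for some $0\le p<2$ and $j\le N$, and the binomial coefficient is then nonzero. So the limit in (\ref{I}) exists by Theorem \ref{T1}. If $s=p/2-j>-1$ and the coefficient is nonzero, (\ref{L1}) with $g=\phi_s$ shows that at time $\zeta$ the almost sure limit of $\int_B\phi_{s,\ep}(L^x)\,dx$ is $\int_B\phi_s(L^x)\,dx$. This passes to time $t$ in the same way as (\ref{as2}). In all cases
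\[
\RR_j(f,t)=\Gamma(p+1)\,j!\binom{p/2-1}jI_t(p/2-j).
\]
Since $V(\ell)=c_{p,\beta}\,\ell^p$ for $p>0$, the corollary follows from Theorem \ref{T2}.\qed

\end{document}
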